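# A Law of Demand for Matching Markets with Complementarities

Claude

*Autonomous unpublished manuscript*

**Abstract.** When is a matching market well behaved if authorities pursue overlapping diversity goals? Such goals make applicants complements, whereas the standard theory of uniqueness and computation relies on substitutes. We show that a condition on applicants can replace the condition on preferences. In *selective* markets, such as those whose cutoffs lie where the score density is falling, enrollment obeys a law of demand. For all smooth concave preferences over composition, the stable composition is then unique. Repeating deferred acceptance with adaptive bonus points converges to it geometrically, at a rate independent of the number of authorities. With a common exam, the condition is exact. If the score density is non-increasing over the range of cutoffs, every market has a unique stable matching, which can be approximated in polynomial time. If it rises anywhere in that range, two overlapping attributes suffice to create multiple stable matchings and to make approximation PPAD-hard.

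## 1 Introduction

Diversity goals rarely concern one attribute at a time. Brazilian federal universities reserve seats by both race and income, and Indian public employers protect both women and people with disabilities. When attributes overlap, applicants become complements. A school that wants enough women and enough poor students may admit a rich man only because a poor woman has applied, since she meets both goals and frees a seat.

Çelebi and Flynn (2023) show that a single authority should use an *adaptive priority mechanism* (APM), which adds to each applicant's score her marginal contribution to diversity. This remains optimal when attributes overlap. With many authorities, they prove that there is a unique stable matching and that APM implement it. That result assumes preferences that are additive across disjoint groups, so that applicants are substitutes. Without substitutes, stable matchings still exist in large markets (Che, Kim, and Kojima, 2019). But existence does not tell us which outcome to expect or how to reach it.

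So what happens when authorities with overlapping goals compete for the same applicants?

In this paper, we show that the answer turns on the shape of the score distribution. We study a continuum market in which each authority values scores and has an arbitrary smooth concave preference over the composition of its intake.

**A Law of Demand.** We call a market *selective* if, over the relevant range, raising all of a group's cutoffs by the same amount does not raise its enrollment anywhere. This holds when cutoffs lie above the mode of the score distribution. Theorem 1 shows that, in selective markets, any change in cutoffs has a non-positive inner product with the resulting change in enrollment.

**Uniqueness and Convergence.** This law controls complementarities of any strength. The stable composition is unique and responds boundedly to changes in policy (Theorem 2). It can be reached by a simple procedure. Each authority evaluates its APM at a running average of its past intakes, and deferred acceptance is run with the resulting bonus points. The gains from blocking vanish geometrically (Theorem 3). This yields a polynomial-time approximation algorithm, and the guarantee extends to large finite markets.

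**The Frontier.** For markets with a common exam, we prove a dichotomy (Theorem 4). If the score density is non-increasing, all of these conclusions hold for all concave preferences. If it rises anywhere, however slightly, then two overlapping attributes can generate several stable matchings, and finding an approximately stable one is PPAD-hard. Under the usual conjecture that PPAD is intractable, no efficient procedure can then succeed in general.

**Related Literature.** Since Kelso and Crawford (1982) and Hatfield and Milgrom (2005), matching theory has mainly obtained structure by restricting preferences. Recent work identifies which preferences over attributes preserve deferred acceptance (Doğan and Erdil, 2026; Echenique, Mekonnen, and Yenmez, 2026). Aygün and Bó (2021) and Sönmez and Yenmez (2022) design rules for overlapping reserves. Particular patterns of complementarity can also be handled (Huang, 2022). We allow every concave preference and restrict the population instead.

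Our model builds on Azevedo and Leshno (2016), who prove uniqueness for responsive preferences. With complementarities, Azevedo and Hatfield (2018) and Che, Kim, and Kojima (2019) prove existence, and Nguyen and Vohra (2019) obtain near-feasible stable matchings. To our knowledge, no earlier result gives uniqueness or a convergent algorithm for unrestricted concave preferences. Mathioudakis et al. (2019) and Gale and Marian (2023) compute bonus points for several attributes, with a focus on a single ranking. PPAD-hardness is known for stable hypergraph matchings (Kintali et al., 2013; Csáji, 2026) and for non-monotone exchange economies (Chen, Paparas, and Yannakakis, 2017). Our reduction locates the exact boundary in terms of the score distribution.

The idea that a decreasing density can produce a law of demand is due to Hildenbrand (1983), who applied it to consumer incomes. The step from monotonicity to uniqueness is classical (Rosen, 1965), as is iterative averaging (Mann, 1953). The proof of Theorem 1 is a finite-dimensional form of an interpolation argument for order-preserving maps (Brezis and Strauss, 1973).

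**Outline.** Section 2 gives an example. Section 3 derives the law of demand. Section 4 studies uniqueness and convergence. Section 5 proves the dichotomy. Section 6 concludes. Appendix A contains the proofs, and Appendix B treats finite markets.

## 2 Complementarities and Feedback: An Example

**The Setting.** Two schools admit on a common exam. There are four groups, each of mass 12: rich men, rich women, poor men, and poor women. In each group, the top mass 3 has scores spread with density $r$. The remainder lies just below, with density 1. Thus the density rises with the score when $r>1$.

School A must fill 8 seats, half with women and half with poor students. School B must fill 6 seats and has no other constraint. Each maximizes the sum of scores plus fixed group bonuses. Rich men prefer B to A. Rich women and poor men prefer A to B. Poor women apply only to A. A matching is stable if each school has its best class among the students willing to attend it.

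In the *baseline* matching, each group sends its top mass 2 to its first choice and its next mass 2 to its second choice, if it has one. We set the bonuses so that each school's marginal admits tie in adjusted score. The baseline is then stable.

**Feedback.** School A has one degree of freedom. It admits $2+t$ each of rich men and poor women, and $2-t$ each of the other two groups.

**Proposition 1.** *Near the baseline, a change $t$ in A's class returns, through the best responses of B and then A, as a change $\Lambda t$, where*
$$\Lambda=\frac{2r^2}{(r+2)(r+3)}.$$
*If $r>6$, there are at least three stable matchings.*

The factor 2 is the complementarity. To admit one more rich man, A releases two students to B. School B makes room by rejecting rich men, who return to A. The rest of the formula measures how much of this disturbance is absorbed along the way. When the density is falling ($r\le1$), we have $\Lambda\le1/6$.

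**A Price-Theoretic Intuition.** Displacing a mass $z$ of students at a margin with density $f$ moves the cutoff by $z/f$. This corresponds to a Harberger triangle of area $z^2/2f$. An optimizing authority may pass on more students than it receives, but locally it never passes on a larger total of triangles. Between authorities, displacements travel from higher cutoffs to lower ones. If the density is greater at the lower cutoff, the triangle shrinks on the way, and no feedback loop can sustain itself.

## 3 The Law of Demand

### 3.1 Model

There are finite sets $\mathcal C$ of authorities and $\mathcal M$ of groups. A group is a combination of attributes. An agent's type consists of scores $s=(s_c)_{c\in\mathcal C}$, a group $m$, and a strict ranking of the authorities and the outside option. Types have a finite measure $F$, and scores are integrable. Among agents in any one group who find $c$ acceptable, $s_c$ has a density (in units of mass) bounded by $L$.

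Authority $c$ has capacity $q_c>0$. Its payoff from a set $T$ of agents is
$$\xi_c(T)=\int_T s_c\,dF+u_c(x(T)),$$
where $x(T)\in\mathbb R^{\mathcal M}$ lists the mass of each group in $T$. The function $u_c$ is concave and continuously differentiable. These are the non-separable preferences of Çelebi and Flynn (2023, Appendix D), with scores measured in utility units. Authorities may leave seats empty.

A *matching* $\mu$ measurably assigns each agent to an acceptable authority or to the outside option, and respects capacities. We identify matchings that agree almost everywhere. The *pool* of $c$ consists of the agents who weakly prefer $c$ to their assignment.

**Definition 1 (Stability).** The *blocking gain* $\Delta_c(\mu)$ is the supremum of $\xi_c(T)-\xi_c(\mu^{-1}(c))$ over subsets $T$ of $c$'s pool with $F(T)\le q_c$. A matching is *stable* if every blocking gain is zero.

The *composition* of a matching is $x=(x_{m,c})$. We write $|x_c|=\sum_m x_{m,c}$ and $u(x)=\sum_c u_c(x_c)$. Let $X=\{x\ge0:|x_c|\le q_c\text{ for all }c\}$. Inner products and norms are Euclidean.

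### 3.2 Cutoffs and Adaptive Priorities

Given cutoffs $p=(p_{m,c})$, an agent in group $m$ demands her favorite option among the outside option and the authorities with $s_c\ge p_{m,c}$. Let $D(p)$ be the resulting composition. It is Lipschitz in $p$.

Suppose that authorities award *bonuses* $g=(g_{m,c})$ and set *bars* $\lambda_c\ge0$ for the adjusted score $s_c+g_{m,c}$. The cutoffs are $p_{m,c}=\lambda_c-g_{m,c}$, which we abbreviate as $\lambda-g$. The bars *$\delta$-clear* the market for $g$ if $x=D(\lambda-g)$ satisfies
$$x\in X\qquad\text{and}\qquad\sum_c\lambda_c(q_c-|x_c|)\le\delta.$$
They *clear* it if $\delta=0$. Deferred acceptance with priorities $s_c+g_{m,c}$, rejecting agents with negative priority, yields clearing bars (Azevedo and Leshno, 2016). The optimal APM awards the bonuses $\nabla u(x)$.

**Lemma 1.** *A matching with composition $x$ is stable if and only if it is induced by cutoffs $\lambda-\nabla u(x)$, where $\lambda$ clears the market for $\nabla u(x)$. A stable matching exists.*

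### 3.3 Selective Markets

**Definition 2 (Selectivity).** A market is *selective* with floor $\underline p=(\underline p_{m,c})$ if:

- **(S1)** *Cutoffs stay above the floor.* If $g\in\nabla u(X)$, $\lambda\ge0$, and $D(\lambda-g)\in X$, then $\lambda-g\ge\underline p$.
- **(S2)** *Applicants thin out above the floor.* For all $p\ge\underline p$ and $h\ge0$, we have $D(p+h\mathbf 1)\le D(p)$ in every coordinate.

Condition (S1) says that seats are scarce. Suppose that all floors equal $\underline s$ and that no authority's bonuses differ across groups by more than $b$. Then (S1) holds if each $c$ is the first choice of more than $q_c$ agents with $s_c\ge\underline s+b$, because any cutoff below the floor would overfill $c$. It also holds if no agent below the floor is ever worth a seat.

For (S2), write $s_c=a+z_c$, where $a$ is general ability and $z_c$ is fit. Raising all cutoffs by $h$ is the same as lowering every ability by $h$. So (S2) holds if the density of $a$, given group, ranking, and fit, is non-increasing over the abilities that clear some floor. This covers a common exam with a floor at or above the mode. It also covers percentile ranks and single lotteries that are independent of group and ranking, with a floor of zero.

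The condition can hold more widely. Suppose that $a$ is normal with mean $\bar a_m$ and variance $\sigma_m^2$, independently of ranking and fit. The derivative of $D_{m,c}(p+h\mathbf 1)$ in $h$ is then $-\sigma_m^{-2}\int(a-\bar a_m)\,dF$, integrated over $c$'s intake from group $m$. Here (S2) says exactly that each intake is at least as able, on average, as the group from which it is drawn.

### 3.4 Selective Markets Obey the Law of Demand

**Theorem 1.** *Under (S2), all cutoffs $p,p'\ge\underline p$ satisfy*
$$\langle p-p',\,D(p)-D(p')\rangle\le-\frac1{2L}\|D(p)-D(p')\|^2.$$

Two facts drive this result. When one authority raises its cutoff, the others together gain no more agents than it loses. This is true in every market. When all authorities raise their cutoffs equally, each loses at least as many agents as it gains. This is (S2). The first fact makes the Jacobian of demand diagonally dominant by columns, and the second makes it so by rows. Together they give the inequality.

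## 4 Stability with Arbitrary Concave Preferences

### 4.1 Uniqueness

We say that $F$ has *full support* if scores lie in $[0,1]^{\mathcal C}$ and every open set of scores has positive mass for every group and ranking.

**Theorem 2.** *In a selective market, the following statements are true.*

1. *All stable matchings have the same composition $x^*$. If scores are common across authorities, or if $F$ has full support, the stable matching is unique.*
2. *Suppose that preferences change to $\tilde u$ and the market remains selective with the same floor. The new stable composition $\tilde x$ satisfies*
$$\frac1{2L}\|\tilde x-x^*\|^2\le\langle\nabla\tilde u(x^*)-\nabla u(x^*),\,\tilde x-x^*\rangle.$$

Intuitively, the law of demand makes enrollment move with bonuses, while concavity makes bonuses move against enrollment. The two can agree at only one composition.

The second part disciplines policy changes. If one authority adds a bonus $b>0$ for one group, its enrollment of that group weakly rises. The change in composition across the entire market has norm at most $2Lb$, however many authorities there are.

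### 4.2 Adaptive Priorities Converge

Suppose now that $\nabla u$ is $\beta$-Lipschitz on $X$. The constant $\beta$ measures the greatest risk aversion over diversity of any one authority. Let $R$ be the diameter of $X$.

**Algorithm 1 (Iterated Deferred Acceptance).** Fix $0<\alpha\le1/(1+\beta L)$ and $y^0\in X$. In round $t=0,1,\dots$:

1. Each authority awards the bonuses $g^t_c=\nabla u_c(y^t_c)$.
2. Bars are found that $\delta$-clear the market for $g^t$. This gives a matching $\mu^t$ with composition $x^t$.
3. Each authority sets $y_c^{t+1}=(1-\alpha)y^t_c+\alpha x^t_c$.

A clearinghouse can run this on one set of reports. It also describes a market over time, in which a fraction $\alpha$ of each authority's members is replaced each year and priorities adapt to the current membership. Each authority needs to know only its own preferences and its own intake.

**Theorem 3.** *In a selective market, Algorithm 1 satisfies, for every $t$,*
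$$\|y^t-x^*\|^2\le\alpha^{-1}R^2(1-\alpha)^t+2L\delta$$
*and*
$$\sum_c\Delta_c(\mu^t)\le\alpha^{-3}\left(2\beta R^2(1-\alpha)^t+4\delta\right).$$

The speed of convergence depends on the product $\beta L$ of risk aversion and score density. The same product decides between priorities and quotas in the leading example of Çelebi and Flynn (2023).

**Corollary 1.** *Consider a selective market with scores in $[0,1]$ and bonuses at most $\bar g$ in absolute value. Cutoffs inducing a matching with total blocking gain at most $\varepsilon$ can be found with a number of arithmetic operations and evaluations of $D$ and $\nabla u$ that is polynomial in $|\mathcal C|$, $|\mathcal M|$, $L$, $\beta$, $R$, $\bar g$, and $1/\varepsilon$.*

## 5 The Frontier of Well-Behaved Markets

We now ask whether a weaker condition on scores would suffice. Fix a continuous probability density $f$ on $[0,1]$ and a floor $\underline s\in[0,1)$. An *exam market* has the following features. Each agent has one score, common to all authorities. Agents are divided into finitely many *cells*, each with a mass, a group, and a ranking. Scores have density proportional to $f$ in every cell. Finally, $\nabla u$ is Lipschitz on $X$, and (S1) holds with all floors equal to $\underline s$.

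Preferences have *two attributes* if
$$u_c(x)=k_c|x|+v_c(\text{mass of women})+w_c(\text{mass of poor agents}),$$
where $k_c$ is a constant and $v_c,w_c$ are concave.

**Theorem 4.** *The following statements are true.*

1. *If $f$ is non-increasing on $[\underline s,1]$, every exam market has a unique stable matching, and Theorem 3 and Corollary 1 apply to it.*
2. *Otherwise, some exam market has at least three stable matchings. Moreover, there is $\varepsilon>0$ for which it is PPAD-hard to find cutoffs that induce a matching with $\Delta_c\le\varepsilon$ for every $c$. Both claims hold for two-attribute preferences, with $L$, $\beta$, capacities, and bonuses bounded by constants that depend only on $f$ and $\underline s$.*

The example needed the density to rise sixfold. The theorem shows that any rise is enough. A school with two overlapping goals nearly doubles a displacement, provided that it arrives at a margin where applicants are sparse. A rising density lets a chain of schools, each with a single quota, move a displacement to a slightly sparser margin while losing almost none of it. Repeating this step and then doubling gives an amplifier. A loop of amplifiers has several equilibria, and a network of them can encode any problem in PPAD.

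## 6 Conclusion

Overlapping diversity goals need not make a matching market indeterminate or intractable. In selective markets, adaptive priorities converge to a unique stable composition for all smooth concave preferences. A designer can therefore handle such goals with ordinary deferred acceptance and repeated adjustment of bonus points. With a common exam, a non-increasing score density is exactly the condition under which these guarantees hold for every market.

Our results have limits. Selectivity suits competitive admissions, and may fail when schools admit most applicants from some group. The markets in Theorem 4 are worst cases, with slack capacities and preference lists whose length depends on $f$. Finally, we do not claim that Algorithm 1 is exactly strategy-proof in finite markets, where one report can affect later bonuses.

## Appendix A: Omitted Proofs

### A.1 Proof of Proposition 1

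Suppose that A chooses a small $t$, and that B raises its bar by $\ell$. School B's intake of rich men changes by $a=-r\ell$. Its intakes of rich women and of poor men each change by $t-\ell$. Its capacity requires $-r\ell+2(t-\ell)=0$, so $a=-2rt/(r+2)$.

Given $a$, suppose that A chooses $t'$. Its marginal scores change by $-(a+t')$ for rich men, by $-t'/r$ for poor women, and by $t'/r$ for each other group. Its first-order condition is $-(a+t')-3t'/r=0$. Thus $t'=-ra/(r+3)=\Lambda t$.

Globally, each school maximizes a strictly concave function and never exhausts a group. So the composite best response is a continuous map from $[-2,2]$ to itself, and its fixed points are stable matchings. If $r>6$, its slope at the fixed point $0$ is $\Lambda>1$. The intermediate value theorem gives another fixed point on each side. ∎

### A.2 Proof of Lemma 1

We first bound blocking gains. Let $\mu$ be a matching with composition $x$, induced by cutoffs $\lambda-g$ with $\lambda\ge0$ and $g=\nabla u(y)$. Let $T$ be a subset of $c$'s pool with $F(T)\le q_c$. By concavity,
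$$\xi_c(T)\le\int_T(s_c+g_{m,c}-\lambda_c)\,dF+\lambda_cq_c+u_c(y_c)-\langle g_c,y_c\rangle.$$
The intake of $c$ is exactly the part of its pool on which the integrand is non-negative. Replacing $T$ by the intake therefore raises the right side, and we obtain
$$\Delta_c(\mu)\le\lambda_c(q_c-|x_c|)+\big[u_c(y_c)+\langle g_c,x_c-y_c\rangle-u_c(x_c)\big].\tag{1}$$
Taking $y=x$ and clearing bars proves the "if" part.

Conversely, let $\mu$ be stable and set $g=\nabla u(x)$. Take any feasible subset $T$ of $c$'s pool. By Lyapunov's convexity theorem, every convex combination of the total scores and compositions of $T$ and of $c$'s intake is attained by a subset of the pool. Differentiating along this segment shows that the intake maximizes $\int(s_c+g_{m,c})\,dF$ among feasible subsets.

Let $\lambda_c$ be the least non-negative number such that at most $q_c$ agents in the pool have adjusted score at least $\lambda_c$. Adjusted scores have no atoms. So the intake consists of those agents, up to a null set, and it has mass $q_c$ if $\lambda_c>0$. Hence almost every agent clears the cutoff of her assignment and fails the cutoff of every authority that she prefers. This proves the "only if" part.

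For existence, choose $\bar\lambda$ so large that an authority with bar $\bar\lambda$ has demand below capacity for all bonuses in $\nabla u(X)$. Given $(y,\lambda)\in X\times[0,\bar\lambda]^{\mathcal C}$, let $x=D(\lambda-\nabla u(y))$. Map $y$ to the projection of $x$ onto $X$. Map each $\lambda_c$ to $\lambda_c+|x_c|-q_c$, truncated to $[0,\bar\lambda]$. Brouwer's theorem gives a fixed point. There, $|x_c|>q_c$ would force $\lambda_c=\bar\lambda$, which is impossible. So $x\in X$ and $y=x$. Also, $\lambda_c>0$ forces $|x_c|=q_c$. Thus the bars clear the market. ∎

### A.3 Proof of Theorem 1

A group's demand depends only on its own cutoffs. So we may fix a group, drop its index, and sum over groups at the end.

Define $\Psi(p)=p+D(p)/L$. This map is Lipschitz, and hence differentiable almost everywhere. Let $P$ be its Jacobian at a point of differentiability above the floor. It has three properties.

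- Its entries are non-negative. Raising $p_c$ lowers $D_c$ at rate at most $L$ and weakly raises every other demand.
- Its column sums are at most 1. Raising a cutoff cannot raise the total mass of matched agents.
- Its row sums are at most 1, by (S2).

By the Cauchy–Schwarz inequality, for every vector $v$,
$$\|Pv\|^2\le\sum_c\Big(\sum_dP_{cd}\Big)\Big(\sum_dP_{cd}v_d^2\Big)\le\|v\|^2.$$

Take $p,p'$ strictly above the floor. By Fubini's theorem, $\Psi$ is differentiable almost everywhere on almost every small translate of the segment joining them. Integrating along such translates and using continuity gives $\|\Psi(p)-\Psi(p')\|\le\|p-p'\|$. By continuity, this extends to all $p,p'\ge\underline p$. Squaring and expanding gives the result. ∎

### A.4 Proof of Theorem 2

We first restate the law of demand in terms of bonuses.

**Lemma 2.** *Assume (S2). Let $\lambda$ $\delta$-clear the market for $g$, and let $\lambda'$ clear it for $g'$. Suppose that both cutoff vectors are at least $\underline p$. Then the compositions satisfy*
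$$\langle g-g',x-x'\rangle\ge\frac1{2L}\|x-x'\|^2-\delta.\tag{2}$$

*Proof.* By Theorem 1,
$$\langle g-g',x-x'\rangle\ge\frac1{2L}\|x-x'\|^2+\sum_c(\lambda_c-\lambda_c')(|x_c|-|x_c'|).$$
Since $|x'_c|\le q_c$, we have $\sum_c\lambda_c(|x_c|-|x'_c|)\ge-\delta$. Since $\lambda'$ clears the market, $\lambda_c'(|x_c'|-|x_c|)=\lambda_c'(q_c-|x_c|)\ge0$. ∎

Let $x^*$ and $\tilde x$ be any stable compositions under $u$ and $\tilde u$. Lemma 1, (S1), and Lemma 2 give
$$\frac1{2L}\|\tilde x-x^*\|^2\le\langle\nabla\tilde u(\tilde x)-\nabla u(x^*),\tilde x-x^*\rangle\le\langle\nabla\tilde u(x^*)-\nabla u(x^*),\tilde x-x^*\rangle.$$
The second inequality uses the concavity of $\tilde u$. This proves part 2. Taking $\tilde u=u$ shows that the stable composition is unique.

For uniqueness of the matching, fix a group. Let $p,p'$ be its cutoffs in two stable matchings, so that $D(p)=D(p')$. Let $\hat p$ be their coordinatewise maximum. Each $\hat p_c$ equals $p_c$ or $p'_c$, and the other cutoffs are weakly higher under $\hat p$. Hence $D(\hat p)\ge D(p)$. The set of matched agents shrinks from $p$ to $\hat p$. So $D(\hat p)=D(p)$, and almost no agent becomes unmatched.

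Say that $c$ *loses* if a positive mass of its intake at $p$ fails the cutoff $\hat p_c$. We claim that no authority loses.

- Under full support, if $c$ loses, then agents with scores in $[p_c,\hat p_c)$ who find only $c$ acceptable become unmatched. They have positive mass, a contradiction.
- Under common scores, take a losing authority $c$ with the highest $\hat p_c$. Its demand is unchanged, so it gains a positive mass of agents from some losing authority $d$. Their scores satisfy $\hat p_c\le s<\hat p_d$, a contradiction.

Thus $p$ and $\hat p$ induce the same matching. By symmetry, so do $p'$ and $\hat p$. ∎

### A.5 Proofs of Theorem 3 and Corollary 1

Let $g^*=\nabla u(x^*)$. Define
$$V(y)=u(x^*)+\langle g^*,y-x^*\rangle-u(y),\qquad\Phi(y)=V(y)+\frac1{2L}\|y-x^*\|^2.$$
The function $V$ is convex and non-negative, and $V(x^*)=0$. Its gradient $g^*-\nabla u$ is $\beta$-Lipschitz.

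Fix a round. Write $y,g,x$ for its variables, and $y^+$ for the next average. By (S1), inequality (2) applies to $g$ and $g^*$. By convexity, $\langle\nabla V(y),x^*-y\rangle\le-V(y)$. Therefore
$$
\begin{aligned}
V(y^+)&\le V(y)+\alpha\langle g^*-g,x-x^*\rangle+\alpha\langle\nabla V(y),x^*-y\rangle+\frac{\beta\alpha^2}2\|x-y\|^2\\
&\le(1-\alpha)V(y)-\frac\alpha{2L}\|x-x^*\|^2+\alpha\delta+\frac{\beta\alpha^2}2\|x-y\|^2.
\end{aligned}
$$
We also have the identity
$$\|y^+-x^*\|^2=(1-\alpha)\|y-x^*\|^2+\alpha\|x-x^*\|^2-\alpha(1-\alpha)\|x-y\|^2.$$
Divide the identity by $2L$ and add it to the inequality. The terms in $\|x-x^*\|^2$ cancel. The coefficient on $\|x-y\|^2$ is non-positive, because $\alpha\beta L\le1-\alpha$. Hence
$$\Phi(y^+)\le(1-\alpha)\Phi(y)+\alpha\delta.$$
Since $\Phi(y^0)\le(1+\beta L)R^2/2L\le R^2/(2L\alpha)$, the first bound of the theorem follows.

By (1), the total blocking gain is at most $\delta+\frac\beta2\|x^t-y^t\|^2$. Since $x^t-y^t=(y^{t+1}-y^t)/\alpha$, the first bound gives
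$$\|x^t-y^t\|^2\le4\alpha^{-2}\left(\alpha^{-1}R^2(1-\alpha)^t+2L\delta\right).$$
The second bound follows, because $\beta L\le\alpha^{-1}-1$ implies $1+4\beta L\alpha^{-2}\le4\alpha^{-3}$. This proves Theorem 3.

For the corollary, take $\alpha=1/(1+\beta L)$ and $\delta=\alpha^3\varepsilon/8$. Polynomially many rounds then suffice. It remains to $\delta$-clear the market in each round.

Start with zero bars. While some authority is overdemanded, raise its bar by $h\le1$. No bar exceeds $2+\bar g$, so there are at most $|\mathcal C|(2+\bar g)/h$ steps. After its last raise, an authority has demand at least $q_c-|\mathcal M|Lh$, and raises by others only increase it. So the final bars $\delta$-clear the market once $|\mathcal C|(2+\bar g)|\mathcal M|Lh\le\delta$. ∎

### A.6 Proof of Theorem 4

**Part 1.** Extend $f$ by zero above 1. In any cell, raising all cutoffs by $h$ replaces $f(s)$ by $f(s+h)$ in the integral that defines demand. Every agent who demands an authority has $s\ge\underline s$. So (S2) holds, and Theorems 2 and 3 and Corollary 1 apply.

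**Part 2.** By continuity, there are rational numbers $\underline s<s_L<s_H<1$ with $0<f(s_L)<f(s_H)$. Let $r=f(s_H)/f(s_L)>1$ and $\bar F(s)=\int_s^1f$. Write $[y]_B$ for the truncation of $y$ to $[-B,B]$.

We use three groups: rich women (1), poor women (2), and poor men (3). The two attributes are the sets $\{1,2\}$ and $\{2,3\}$.

**Step 1: Wires and quotas.** We call cells *wires*. Wire $w$ has mass $n_w$, one group, and an ordered list of acceptable authorities. Let $\eta,\rho>0$ be small parameters.

Each authority $c$ has a *base cutoff* $\bar p_{m,c}$ for each group. It equals $s_H-j\eta$ (the *high zone*) or $s_L-j\eta$ (the *low zone*), for a bounded integer $j\ge0$. Base cutoffs strictly decrease along every list. Let $\bar x=D(\bar p)$. We write $\bar p_{w,c}$ for the base cutoff of the group of $w$, and $w\in I$ if that group lies in $I$.

Each authority has one or both attributes as *quotas* $I$. It also has an offset $b_c$ and a bound $B_c$. Its capacity exceeds the total mass of the wires that list it. Its preferences are
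$$u_c(x)=-\langle\bar p_c,x\rangle-\sum_I\psi_c\big(x(I)-\bar x_c(I)+\rho b_c\big),\qquad\psi_c'(y)=[y/\eta]_{\rho B_c},$$
where $x(I)=\sum_{m\in I}x_m$. Any linear function of three groups is a combination of $|x|$ and the two attribute counts. So these preferences have two attributes.

Define the *multiplier* of quota $I$ as $\tau_I=\psi_c'(\cdot)/\rho\in[-B_c,B_c]$. With a zero bar, the APM sets the cutoff
$$\bar p_{m,c}+\rho\sum_{I\ni m}\tau_I.\tag{3}$$
This exceeds $\underline s$ when $\eta$ and $\rho$ are small. So (S1) holds.

**Step 2: Signals.** Consider a matching induced by cutoffs. Authority $c$ and its predecessors on the list of $w$ together take the top mass $z_{w,c}$ of that wire. The *outgoing signal* at $c$ is
$$\zeta_w=\big(n_w\bar F(\bar p_{w,c})-z_{w,c}\big)/\rho.$$
The *incoming signal* $\zeta_w^-$ is the outgoing signal at the preceding authority, or zero if there is none. The intake of $c$ from $w$ exceeds its base value by $\rho(\zeta^-_w-\zeta_w)$. The *thickness* of $w$ at $c$ is $K_w=n_wf(s_H)$ in the high zone and $K_w=n_wf(s_L)$ in the low zone.

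The *ideal response* of $c$ to its incoming signals consists of multipliers $\tau_I\in[-B_c,B_c]$ and outgoing signals such that
$$\zeta_w=K_w\sum_{I\ni w}\tau_I,\qquad E_I:=b_c+\sum_{w\in I}(\zeta_w^--\zeta_w),\tag{4}$$
with $E_I\le0$ whenever $\tau_I<B_c$, and $E_I\ge0$ whenever $\tau_I>-B_c$.

These are the optimality conditions for minimizing, over the box of multipliers,
$$\frac12\sum_wK_w\Big(\sum_{I\ni w}\tau_I\Big)^2-\sum_I\tau_I\Big(b_c+\sum_{w\in I}\zeta_w^-\Big).$$
In our markets, each quota contains a wire, and an authority with two quotas is listed by all three groups. The objective is therefore strictly convex. So the ideal response is unique. It is Lipschitz in the incoming signals and in perturbations of each quota's offset.

**Lemma 3.** *Fix finitely many kinds of authorities and wires, and let $\nu>0$. There are $\eta,\rho,\varepsilon>0$ such that the following holds in every market built from them. If cutoffs induce a matching with all blocking gains at most $\varepsilon$, then every authority's outgoing signals are within $\nu$ of its ideal response.*

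*Proof.* We choose $\eta$, then $\rho$, then $\varepsilon$, each sufficiently small given the earlier choices.

Fix $c$, and let $a_w$ be the mass of wire $w$ taken by its predecessors. Its pool in $w$ is everyone below the top $a_w$. If it takes agents from the top of the pool until the cumulative masses are $z\ge a$, its payoff is concave in $z$. The marginal score on wire $w$ falls at rate at least $1/(n_w\max f)$, so the payoff is strongly concave. Hence the actual $z$ is within $O(\sqrt\varepsilon)$ of the unique optimum $z^*$.

Capacity is slack. By the first-order condition in the proof of Lemma 1,
$$z^*_w=\max\{a_w,\,n_w\bar F(p_w)\},$$
where $p_w$ is the cutoff (3) with the multipliers $\tau$ evaluated at the optimum.

Each such cutoff is within $O(\rho)$ of its base value. Base cutoffs fall by at least $\eta$ along each list, and $f$ is bounded away from zero in both zones. By induction along each list, the second term attains the maximum. By continuity of $f$, the signal associated with $z^*_w$ is thus $K_w\sum_{I\ni w}\tau_I+o(1)$. The actual signal differs from it by $O(\sqrt\varepsilon/\rho)$.

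Let $E^*_I$ be the expression in (4) evaluated at the signals of $z^*$. The definition of the multipliers gives $\tau_I=[E_I^*/\eta]_{B_c}$. So $E^*_I-\eta\tau_I$ satisfies the sign conditions of the ideal response. Thus $\tau$ is the ideal response when each quota's offset is perturbed by $o(1)$. Lipschitz continuity completes the proof. ∎

**Step 3: Components.** We describe each component by its ideal response. Unless stated otherwise, offsets are zero and bounds are slack, so every $E_I$ is zero. An authority with one quota then divides its total incoming signal among its wires in proportion to their thickness. A wire is *fresh* at the first authority on its list.

Choose an even $J$ with $r^{-J}\le1/16$. Then choose an even $k>2$ with $(1-\sqrt{2/k})^{J+1}\ge15/16$. A *bundle* is a set of $k$ wires of equal mass that lie in the low zone and carry equal signals. Its thickness and signal are the totals over its wires. A bundle is *standard* if it belongs to group 2 and has thickness 1.

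*Thinner.* This component works like a cross-flow heat exchanger. Its input is a bundle of thickness $K$, either entirely in group 2 or entirely outside it. Add $k$ fresh wires in the high zone, each of thickness $K/k$. They belong to group 1 if the input is in group 2, and to group 2 otherwise.

Create authorities $(i,j)$ for $1\le i,j\le k$. Old wire $i$ lists $(i,1),\dots,(i,k)$ and then ends. New wire $j$ lists $(1,j),\dots,(k,j)$. Authority $(i,j)$ has one quota containing both of its wires, so it averages their signals. All new wires then pass through a one-quota *collector* in the low zone, which equalizes their signals. The output is a bundle of thickness $K/r$.

The signal moves through the grid as a fair random walk, continuing on the old or the new wire at each authority. Let $Z$ be the number of moves along new wires before the $k$-th move along an old wire. Then $Z$ has mean $k$ and variance $2k$. A walk that enters on old wire $i$ fails to reach the collector exactly when $Z\le k-i$. Averaging over $i$, the fraction lost is
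$$\mathbb E\,(k-Z)^+/k\le\sqrt{2/k}.$$
So a thinner multiplies the signal by a constant $\gamma\ge1-\sqrt{2/k}$.

*Amplifier.* Pass a standard bundle through $J$ thinners. Since $J$ is even, the result belongs to group 2, and it has thickness $\kappa=r^{-J}$. Send it to an authority with both quotas. That authority also receives $k/2$ fresh low-zone wires from each of groups 1 and 3, of equal mass and with total thickness $r/2$ per group.

Let $\zeta$ be the incoming signal, and let $\zeta_1,\zeta_2,\zeta_3$ be the outgoing totals by group. Equation (4) gives
$$\zeta_1+\zeta_2=\zeta_2+\zeta_3=\zeta,\qquad\zeta_2/\kappa=2(\zeta_1+\zeta_3)/r.$$
Hence $\zeta_1=\zeta_3=\zeta/(1+4\kappa/r)$. The fresh wires form a bundle of thickness $r$. One more thinner turns it into a standard bundle. The overall gain is
$$\frac{2\gamma^{J+1}}{1+4\kappa/r}\ge\frac32.$$

*Inverter.* Pass a standard bundle through one thinner, which gives a group 1 bundle of thickness $1/r$ with some signal $\zeta$. Send it to an authority with both quotas. That authority also receives a fresh low-zone group 2 wire of thickness 1 and a fresh group 3 bundle of thickness $r$. Equation (4) gives
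$$\zeta_1+\zeta_2=\zeta,\qquad\zeta_2+\zeta_3=0,\qquad\zeta_2=r\zeta_1+\zeta_3/r.$$
Hence $\zeta_3=-r\zeta/(r+1+1/r)$. One more thinner turns the group 3 bundle into a standard bundle. The overall gain is a negative constant.

*Line.* A line consists of an optional inverter, a fixed number of amplifiers, and a *clipper*. The clipper is a one-quota authority with bound 1, so it maps the signal $\zeta$ of a standard bundle to $[\zeta]_1$. With enough amplifiers, the line maps $\tau$ to $[G\tau]_1$ without the inverter and to $[-G'\tau]_1$ with it, where $G,G'\ge12$. We give its other authorities bounds large enough to be slack for all inputs in $[-1,1]$.

*Hub.* A hub has one quota, bound 1, and offset $b$. At most two lines end at it. At most two lines start from it, as fresh standard bundles. If it meets $d$ bundles in total, each leaves with the signal
$$\tau=\Big[\big(b+\textstyle\sum\text{incoming signals}\big)/d\Big]_1.\tag{5}$$

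*Base cutoffs.* We use $s_L$ at collectors, $s_L-\eta$ at clippers, $s_L-2\eta$ at hubs, and $s_L-3\eta$ at authorities with two quotas. At grid authority $(i,j)$, we use $s_H-i\eta$ for the new wire and $s_L-(3+j)\eta$ for the old wire, which belong to different groups. Groups that do not list an authority have base cutoff $s_H$. These values strictly decrease along every list.

A line is acyclic, and its size depends only on $f$ and $\underline s$. By Lemma 3 and Lipschitz continuity, we can therefore make the error along every line and hub smaller than any fixed constant. The required $\eta,\rho,\varepsilon$ do not depend on the number of lines and hubs. The same is then true of $L$, $\beta$, the capacities, and the bonuses.

**Step 4: Multiplicity.** Take one hub with offset zero and one non-inverting line from the hub to itself. Given $\tau\in[-1,1]$, set the hub's cutoffs by (3) with multiplier $\tau$. Let the other authorities best respond in order along the line. Let $\Theta(\tau)\in[-1,1]$ be the multiplier in the hub's best response.

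Best responses are unique, so $\Theta$ is continuous. The proof of Lemma 3 applies at each step. So we may assume that $\Theta(\tau)$ is within $1/8$ of $[G\tau]_1/2$. In particular, $\Theta(1/4)>1/4$ and $\Theta(-1/4)<-1/4$. Thus $\Theta$ has a fixed point in each of $[-1,-1/4)$, $(-1/4,1/4)$, and $(1/4,1]$.

At a fixed point, every authority best responds to its pool, so the matching is stable. The three matchings differ in the hub's intake from its outgoing bundle.

**Step 5: Hardness.** We reduce from Pure-Circuit, which is PPAD-complete (Deligkas et al., 2024, Theorem 2.1). An instance has nodes and gates, and each node is the output of exactly one gate. A solution assigns each node a value in $\{0,1,\bot\}$ so that:

- A NOR gate, with two inputs and one output, outputs 1 if both inputs are 0, and outputs 0 if some input is 1.
- A PURIFY gate, with one input and two outputs, has at least one output in $\{0,1\}$. If its input is in $\{0,1\}$, both outputs equal the input.

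We may assume that each node is an input to at most one gate. Otherwise, copy it through a tree of PURIFY gates. Every solution of the enlarged instance restricts to a solution of the original.

Create a hub for each node. For each NOR gate, run inverting lines from both inputs to the output, and give the output offset $-1$. For each PURIFY gate, run non-inverting lines from the input to both outputs, and give them offsets $1/2$ and $-1/2$.

The market has linear size. Its data come from a finite list of real numbers that depends only on $f$ and $\underline s$. We replace these by nearby rationals, which only adds to the $o(1)$ errors in Lemma 3.

Suppose that we are given cutoffs that induce a matching with all blocking gains at most $\varepsilon$. From them, compute each hub's value $\tau_i$ in (5) to a fixed precision. A fixed finite table of values of $\bar F$ suffices for this. By Step 3, we may assume that these numbers satisfy (5) with error less than $1/12$, when each incoming signal is replaced by $[G\tau_j]_1$ or $[-G'\tau_j]_1$ for the hub $j$ that starts the line.

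Assign node $i$ the value 1 if $\tau_i\ge1/12$, the value 0 if $\tau_i\le-1/12$, and $\bot$ otherwise. A node with value 0 or 1 saturates its outgoing lines.

At the output of a NOR gate, $d\le4$. If both inputs are 0, the right side of (5) is $1/d\ge1/4$. If some input is 1, it is at most $-1/d\le-1/4$. So the gate is satisfied.

At the outputs of a PURIFY gate, $d\le3$. The two numerators in (5) are $Y+1/2$ and $Y-1/2$, where $Y=[G\tau_j]_1$. At least one has absolute value at least $1/2$, so at least one output is in $\{0,1\}$. If the input is in $\{0,1\}$, then $Y=\pm1$. Both numerators then have the sign of $Y$ and absolute value at least $1/2$. So this gate is also satisfied.

The assignment solves the instance, which completes the proof. ∎

## Appendix B: Extension to Finite Markets

Consider a selective market in which $F$ is a probability measure, scores lie in $[0,1]$, and $\nabla u$ is $\beta$-Lipschitz on $X$. Suppose that (S1) holds with slack: for some $\chi_0>0$, its conclusion holds whenever no authority's demand exceeds its capacity by more than $\chi_0$.

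Draw $n$ agents independently from $F$ and give each mass $1/n$. Round capacities down to multiples of $1/n$. Run Algorithm 1 on this finite market, using ordinary deferred acceptance in each round.

**Proposition 2.** *For all large $n$, with probability at least $1-1/n$, both bounds of Theorem 3 hold in every round with $\delta=O(\sqrt{\log n/n})$. Here blocking gains are those of the finite market, and the implied constant does not depend on $n$ or $t$.*

*Proof.* The bonuses can take only countably many values. So, almost surely, no ties in adjusted scores occur. In each round, set an authority's bar to its lowest admitted adjusted score if it is full, and to zero otherwise. The outcome of deferred acceptance is then induced by the cutoffs $p=\lambda-g$. Bars and cutoffs are bounded by a constant. Because capacities were rounded, $\sum_c\lambda_c(q_c-|x_c|)=O(1/n)$.

Let $\hat D$ be demand in the finite market, and let $\chi=\sup_p\|\hat D(p)-D(p)\|_1$. As $p$ varies, the agents of a given group who demand a given authority form at most $(n+1)^{|\mathcal C|}$ different subsets of any $n$ types. The inequality of Vapnik and Chervonenkis (1971) therefore gives $\chi=O(\sqrt{\log n/n})$ with probability at least $1-1/n$.

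On this event, for large $n$, we have $\chi\le\chi_0$. So the cutoffs in every round are above the floor. Let $p^*$ be stable cutoffs of the continuum market. Apply Theorem 1 to $p$ and $p^*$, and replace $D(p)$ by $x=\hat D(p)$. This gives
$$\langle p-p^*,x-x^*\rangle\le-\frac1{2L}\|x-x^*\|^2+O(\chi).$$
The proof of Lemma 2 now yields (2) with $\delta=O(\chi+1/n)$. The proof of (1) does not require an atomless measure. The proof of Theorem 3 uses only (1), (2), and the bound on $\sum_c\lambda_c(q_c-|x_c|)$, so it applies unchanged. ∎
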